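\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\f}{\mathbf f}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks[1]
\title[Sharp dependence on the matrix size]{Sharp dependence on the matrix size for the Christ--Goldberg maximal operator}
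\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For $d\times d$ matrix weights with $[W]_{A_p}\le t$, the largest weak- and strong-type norms of the Christ--Goldberg maximal operator are known up to constants that depend on $d$. The last case was settled by Cen and Lu. We find both norms for every $1<p<\infty$, every $t$ and every $d$, with constants independent of $d$. They are $\Lambda t^{\min\{2/p,1/(p-1)\}}$ and $\Lambda t^{1/(p-1)}$, with one explicit factor $\Lambda=\Lambda_p(d,t)$. For $p=2$,
\[
 \Lambda^4=\min\{d,\ t\log(e+d/t),\ t^2\}.
\]
In particular, the operator satisfies dimension-free bounds, and their optimal exponents exceed the fixed-dimensional ones by exactly $1/p$. We also obtain the sharp orders for averaging families of bounded overlap. The upper bounds use a stopping time governed by von Neumann entropy.
\end{abstract}
\maketitle

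\section{Introduction}
\subsection{Background and motivations}
A sharp estimate for a matrix-weighted operator usually identifies the best power of the weight characteristic and leaves the size of the matrices inside the constant. This paper determines the joint dependence on these two parameters for the Christ--Goldberg maximal operator.

Let $n,d\in\mathbb N$, $1<p<\infty$ and $p'=p/(p-1)$. A matrix weight is a locally integrable function $W$ on $\R^n$ whose values are positive definite $d\times d$ matrices. We use the characteristic of Roudenko~\cite{Rou}: $[W]_{A_p}$ is the supremum, over axis-parallel cubes $Q$, of
\begin{equation}\label{eq:Ap}
 [W]_{A_p,Q}=\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q\norm{W(x)^{1/p}W(y)^{-1/p}}^{p'}\dd y\Big)^{p/p'}\dd x,
\end{equation}
where $\norm\cdot$ is the operator norm. The maximal operator of Christ and Goldberg~\cite{CG,Gol} acts on $\f\in L^p(\R^n,\C^d)$ by
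\[
 M_{W,p}\f(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W(x)^{1/p}W(y)^{-1/p}\f(y)|\dd y.
\]
Its strong and weak norms are taken with respect to Lebesgue measure. Put
\[
 \varphi^{\rm s}_p(d,t)=\sup_{[W]_{A_p}\le t}\norm{M_{W,p}}_{L^p\to L^p},\qquad
 \varphi^{\rm w}_p(d,t)=\sup_{[W]_{A_p}\le t}\norm{M_{W,p}}_{L^p\to L^{p,\infty}},
\]
where $W$ ranges over $d\times d$ weights and $t\ge1$.

For fixed $d$ the growth of these functions is known:
\begin{equation}\label{eq:known}
 \varphi^{\rm s}_p(d,t)\eqsim_{n,d,p}t^{1/(p-1)},\qquad
 \varphi^{\rm w}_p(d,t)\eqsim_{n,d,p}t^{\min\{2/p,1/(p-1)\}}.
\end{equation}
The strong-type statement is due to Buckley~\cite{Buc} for $d=1$ and to Isralowitz and Moen~\cite{IM} for matrices. After a first weak-type bound by Cruz-Uribe and Sweeting~\cite{CS}, Lerner, Li, Ombrosi and Rivera-R\'ios~\cite{LLOR} found the weak-type order for $p<2$. For $p\ge2$ they found it up to a logarithm, which Cen and Lu~\cite[Theorem~1.1]{CL} removed. Cen and Lu also treated averaging families of bounded overlap~\cite[Theorem~1.2]{CL}. The analogous weak-type questions for singular integrals were answered by Bu, Yang and Yuan~\cite{BYY}.

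The lower bounds in \eqref{eq:known} come from scalar weights, so they do not see $d$. The upper bounds use reducing matrices and expansions in a basis, which cost powers of $d$. In related problems, growth in $d$ is known to occur. Nazarov, Pisier, Treil and Volberg~\cite{NPTV} found its sharp rate for the matrix Carleson embedding theorem, and Gillespie, Pott, Treil and Volberg~\cite{GPTV} exhibited it for the weighted Hilbert transform. See~\cite{HLYY} for operator-valued weights. The dimensional constant of the Christ--Goldberg operator also enters the extrapolation theory of Hong and Yin~\cite{HY}.

\subsection{The problem and the main results}
The estimates \eqref{eq:known} leave the following question open.

\begin{problem}\label{prob}
Find the orders of $\varphi^{\rm s}_p(d,t)$ and $\varphi^{\rm w}_p(d,t)$ with constants independent of both $d$ and $t$. In particular, do they stay bounded as $d\to\infty$, and if so, do the exponents in \eqref{eq:known} persist?
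\end{problem}

Set $q=\min\{2,p'\}$, $\tau=t^{2/(p(p+2))}$ and
\begin{equation}\label{eq:Lambda}
 \Lambda_p(d,t)=\min\Big\{d^{\frac1{p+q}},\ \ \tau\Big[\log\Big(e+\frac d{\tau^{p+q}}\Big)\Big]^{\frac1{p+2}},\ \ t^{\frac1p}\Big\}.
\end{equation}

\begin{theorem}[Sharp estimates, uniformly in the matrix size]\label{thm:main}
Let $n,d\in\mathbb N$, $1<p<\infty$ and $t\ge1$. Then
\begin{align}
 \varphi^{\rm w}_p(d,t)&\eqsim_{n,p}\Lambda_p(d,t)\,t^{\min\{2/p,1/(p-1)\}},\label{eq:weak}\\
 \varphi^{\rm s}_p(d,t)&\eqsim_{n,p}\Lambda_p(d,t)\,t^{1/(p-1)}.\label{eq:strong}
\end{align}
\end{theorem}

Since $1\le\Lambda_p(d,t)\le d^{1/(p+q)}$, this contains \eqref{eq:known}. Neither \eqref{eq:known} nor its proof is assumed below.

For a countable family $\mathcal F$ of cubes, let $M^{\mathcal F}_{W,p}$ be the operator whose supremum is restricted to $\mathcal F$. The family has overlap at most $K$ if $\sum_{Q\in\mathcal F}\one_Q\le K$ almost everywhere. The next theorem is the uniform version of the norm estimates in~\cite[Theorem~1.2]{CL}.

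\begin{theorem}[Sharp estimates for restricted maximal operators]\label{thm:K}
Let $n,d,K\in\mathbb N$, $1<p<\infty$, $t\ge1$ and $\Lambda=\Lambda_p(d,t)$. Take suprema over $d\times d$ weights with $[W]_{A_p}\le t$ and over families of overlap at most $K$. Then
\begin{align*}
 \sup\norm{M^{\mathcal F}_{W,p}}_{L^p\to L^{p,\infty}}&\eqsim_{n,p}\min\{(Kt)^{1/p},\ \Lambda t^{1/(p-1)},\ \Lambda t^{2/p}\},\\
 \sup\norm{M^{\mathcal F}_{W,p}}_{L^p\to L^p}&\eqsim_{n,p}\min\{(Kt)^{1/p},\ \Lambda t^{1/(p-1)}\}.
\end{align*}
Given $n,p,d,t$, a single weight and a single function $\f$ give both lower bounds for all $K$. The families can be taken finite, increasing in $K$ and contained in the standard dyadic grid, and $|\f|$ can be taken to be an indicator function.
\end{theorem}

The second part of Problem~\ref{prob} is answered as follows.

\begin{corollary}[Sharp dimension-free inequalities]\label{cor}
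For $1<p<\infty$ and every matrix $A_p$ weight of any size,
\begin{align*}
 \norm{M_{W,p}}_{L^p\to L^{p,\infty}}&\lesssim_{n,p}[W]_{A_p}^{\frac1p+\min\{\frac2p,\frac1{p-1}\}},&
 \norm{M_{W,p}}_{L^p\to L^p}&\lesssim_{n,p}[W]_{A_p}^{\frac1p+\frac1{p-1}}.
\end{align*}
Neither right-hand side can be multiplied by a function of $[W]_{A_p}$ that is independent of $d$ and tends to zero at infinity.
\end{corollary}

\begin{remark}[The three ranges]
Up to constants, the first term in \eqref{eq:Lambda} is the minimum for $d\le\tau^{p+q}$, the second for $\tau^{p+q}\le d\le e^t$, and the third for $d\ge e^t$. Thus, for large $t$, the best constants in \eqref{eq:known} have order $d^{1/(pp')}$ when $p\ge2$ and $d^{1/(p+2)}$ when $p\le2$. The formula refers to the characteristic \eqref{eq:Ap}, which is the one used in~\cite{CL,LLOR}. Other common characteristics are comparable to it only up to powers of $d$. Because the test functions have indicator modulus, \eqref{eq:weak} also holds with the Lorentz space $L^{p,1}$ as the domain. Unlike the scalar examples in~\cite[Theorem~1.1]{CL}, our weights are not smooth.
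\end{remark}

\begin{remark}[Method and earlier ideas]
When $d$ is large, different points can use different directions and hence different scales. Suppose that each of $m$ scales enlarges the average by a factor $m^{1/p}$ on its own fraction $1/m$ of the points. The condition \eqref{eq:Ap} does not detect this, but the maximal function does. Each such scale uses up some information about the direction of the input, and the upper bound measures how much information is available.

The outer stopping argument and the use of reverse H\"older inequalities follow~\cite{Gol,IM,LLOR}. Stopping when an entropy increases is familiar from regularity lemmas~\cite{Tao} and from the learning of quantum states~\cite{Aar}. We use a quantum form of the entropy concavity of Kaimanovich and Vershik~\cite{KV}. Lemma~\ref{lem:span} is a known fact about volumetric spanners~\cite{HKM,BMV}. In the examples, the scalar peaks that align the level sets are adapted from~\cite{LLOR,CL}. Triangular matrix weights and Cantor-type constructions have been used for singular integrals, for instance in~\cite{GPTV,BYY}.
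\end{remark}

\subsection{Organization}
Section~\ref{sec:main} states five auxiliary results and deduces the theorems from them. Section~\ref{sec:aux} proves the auxiliary results.

\subsection{Notation}
We write $\av g_Q=|Q|^{-1}\int_Qg$ and $\av g_{a,Q}=\av{|g|^a}_Q^{1/a}$. The inner product is $(\cdot,\cdot)$, and $\Av$ denotes the mean over a finite set. Implicit constants depend at most on $n$ and $p$, and \emph{never on $d$}. After a change on a null set, $W(x)$ is positive definite for every $x$. If $U=W^{1/p}$, we put
\[
 \rho(x,y)=\norm{U(x)U(y)^{-1}},\qquad \phi_Q(x)=\av{\rho(x,\cdot)}_{p',Q}.
\]
Thus $[W]_{A_p,Q}=\av{\phi_Q^p}_Q$ and $\rho(x,z)\le\rho(x,y)\rho(y,z)$. When a probability measure $\nu$ is given, $\E_R$ is the $\nu$-average over $R$ and $\norm g_R=(\E_R|g|^q)^{1/q}$.

\section{Proofs of the main results}\label{sec:main}
\subsection{Auxiliary lemmas}
The first three statements are used for the upper bounds.

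\begin{lemma}[Dimension-free reduction]\label{lem:red}
There is $\delta=\delta(n,p)\in(0,1]$ with the following property. Let $[W]_{A_p}\le t$, $p_1=p(1+\delta/t)$ and $r=p'(1+\delta t^{-1/(p-1)})$. For every cube $Q$ and every invertible matrix $A$,
\begin{equation}\label{eq:RH}
 \av{\phi_Q}_{p_1,Q}\le2t^{1/p},\qquad \av{\norm{AU^{-1}}}_{r,Q}\le2\av{\norm{AU^{-1}}}_{p',Q}.
\end{equation}
Moreover, there is a positive definite matrix $J_Q$ such that
\begin{equation}\label{eq:J}
 \av{\norm{UJ_Q^{-1}}}_{p_1,Q}\lesssim t^{1/p},\qquad \av{\norm{J_QU^{-1}}}_{p',Q}\lesssim t^{1/p}.
\end{equation}
\end{lemma}

\begin{lemma}[Choice of coordinates]\label{lem:span}
Let $\nu$ be a probability measure on $Q$ and $v\in L^q(\nu,\C^d)$. There is a linear map $\Phi:\C^d\to\C^{2d}$ such that $\norm{(\Phi v)_i}_Q\le1$ for all $i$, and such that every matrix $A$ satisfies $Av=\widetilde A\Phi v$ almost everywhere for some $\widetilde A$ with $\norm{\widetilde A}\le\norm{Av}_Q$.
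\end{lemma}

\begin{proposition}[Stopping by entropy]\label{prop:ent}
Let $\nu$ be a probability measure with positive density on a dyadic cube $Q$. Let $\mathcal T$ be a finite family of dyadic subcubes with $Q\in\mathcal T$. Let $v\in L^q(\nu,\C^D)$, $\lambda\ge1$ and $\kappa>0$. Assume one of the following conditions, and define $\mathcal E$ accordingly.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\norm{v_i}_Q\le1$ for every coordinate $i$. Here $\mathcal E=D\lambda^{-q}$.
\item $\norm v_R\le\kappa$ for every $R\in\mathcal T$. Here $\mathcal E=\kappa^2\lambda^{-2}\log(e+D\lambda^{2-q}\kappa^{-2})$.
\end{enumerate}
Then there is $\mathcal P\subseteq\mathcal T$ with $\sum_{P\in\mathcal P}\nu(P)\lesssim1+\mathcal E$ such that each $R\in\mathcal T$ lies in some $P\in\mathcal P$ for which
\begin{equation}\label{eq:ent}
 \E_R|Av|\lesssim\norm{Av}_P+\lambda\norm{Av}_Q+\lambda\norm A
\end{equation}
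for every matrix $A$ with $D$ columns.
\end{proposition}

The lower bounds are built from a finite configuration. Let $m\in\mathbb N$ and $\kappa\ge1$. An \emph{$(m,\kappa)$-pattern in $\C^D$} is a partition $\mathcal C$ of $[0,1)$ into dyadic intervals of equal length, called cells, together with vectors $\beta_c\in\C^D$, $|\beta_c|\le1$, and orthogonal projections $\Pi_c$, $c\in\mathcal C$. A \emph{run} is a nonempty set of consecutive cells. With $F(c,c')=\kappa|\Pi_c\beta_{c'}|$ and a constant $C_0=C_0(p)\ge1$ fixed by the proof of Lemma~\ref{lem:pat}, we require the following.
\begin{enumerate}[label=(P\arabic*)]
\item $\Av_{c'\in\mathcal C}F(c,c')^{p'}\le C_0$ for every $c$.
\item $\Av_{c\in\mathcal H}\big(\Av_{c'\in\mathcal H}F(c,c')^{p'}\big)^{p/p'}\le C_0$ for every run $\mathcal H$.
\item There are disjoint classes $\mathcal C_1,\dots,\mathcal C_m\subseteq\mathcal C$ with $\#\mathcal C_k\ge\#\mathcal C/(6m)$, and integers $g_k\ge0$, such that each $c\in\mathcal C_k$ lies in a dyadic interval $R$ of length $2^{-g_k}$ with $\Av_{c'\subseteq R}F(c,c')\ge(m^{1/p}-1)/2$.
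\end{enumerate}
A single cell with $\beta=0$ and $\Pi=0$ is a $(1,1)$-pattern in every dimension $D\ge0$.

\begin{lemma}[Existence of patterns]\label{lem:pat}
Let $s,h\in\mathbb N$ and $m=sh$. If $D\ge2^{h+1}sm^{q/p}$, there is an $(m,m^{1/p}\sqrt s)$-pattern in $\C^D$.
\end{lemma}

\begin{proposition}[The weight]\label{prop:weight}
Let $t\ge1$, and suppose that there is an $(m,\kappa)$-pattern in $\C^{d-1}$ with $\kappa\le2t^{1/p}$. Then there are a $d\times d$ weight on $\R$ with $[W]_{A_p}\lesssim t$, a function $\f$ whose modulus is the indicator of a subset of $[0,1)$ of positive measure, and increasing finite families $\mathcal I_K$ of dyadic subintervals of $[0,1)$, of overlap at most $K$, such that
\begin{align*}
 \norm{M^{\mathcal I_K}_{W,p}\f}_{L^p}^p&\gtrsim t\min\{K,mt^{1/(p-1)}\}\norm\f_{L^p}^p,\\
 \norm{M^{\mathcal I_K}_{W,p}\f}_{L^{p,\infty}}^p&\gtrsim t\min\{K,mt^{1/(p-1)},mt\}\norm\f_{L^p}^p.
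\end{align*}
\end{proposition}

From now on $\Lambda=\Lambda_p(d,t)$ and $\ell=\log(e+d/\tau^{p+q})$. Note that $\tau^{p+2}=t^{2/p}$.

\subsection{Upper bounds}
\begin{proof}[Upper bounds in Theorem~\ref{thm:main}]
There are $3^n$ dyadic grids such that every cube lies in a cube of one of them with comparable volume~\cite{LN}. By monotone convergence it suffices to bound $M^{\mathcal G}_{W,p}\f$ for a finite subfamily $\mathcal G$ of one grid. Let $p_1,r,J_Q$ be as in Lemma~\ref{lem:red}. Put $p_0=r'<p$ and $\gamma_Q=\av{\f}_{p_0,Q}$.

\emph{Principal cubes.}
Select the maximal cubes of $\mathcal G$. Whenever $Q$ is selected, select also the maximal $R\in\mathcal G$, $R\subsetneq Q$, for which
\[
 \gamma_R^{p_0}>4\gamma_Q^{p_0}\qquad\text{or}\qquad\av{\norm{J_QU^{-1}}^{p'}}_R>4\av{\norm{J_QU^{-1}}^{p'}}_Q.
\]
These cubes cover at most half of $Q$. Hence the selected family $\mathcal S$ is sparse: its cubes contain pairwise disjoint sets of at least half their measure. Since $\gamma_Q^p\le\av{|\f|^p}_Q$,
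\begin{equation}\label{eq:packweak}
 \sum_{Q\in\mathcal S,\ \gamma_Q>\alpha}|Q|\le2\alpha^{-p}\norm\f_{L^p}^p\qquad(\alpha>0).
\end{equation}
Let $a=p/p_0$, so that $a'\eqsim t^{1/(p-1)}$. The dyadic maximal operator has norm at most $a'$ on $L^a$, and $(a')^a\le ea'$. Therefore
\begin{equation}\label{eq:packstrong}
 \sum_{Q\in\mathcal S}\gamma_Q^p|Q|\lesssim t^{1/(p-1)}\norm\f_{L^p}^p.
\end{equation}

\emph{The local estimate.}
For $Q\in\mathcal S$, let $\mathcal T_Q$ consist of the cubes of $\mathcal G$ whose smallest selected ancestor is $Q$. We claim that there is a function $N_Q\ge0$ on $Q$ such that
\begin{equation}\label{eq:local}
 \av{|U(x)U^{-1}\f|}_R\le\gamma_QN_Q(x)\quad(x\in R\in\mathcal T_Q),\qquad \av{N_Q}_{p_1,Q}\le\Gamma,
\end{equation}
where $\Gamma$ is a constant multiple of $\Lambda t^{1/p}$. We may assume $\gamma_Q>0$. On $Q$ define
\[
 \mu=\tfrac12\big(1+(|\f|/\gamma_Q)^{p_0}\big),\qquad \mathrm d\nu=\frac{\mu\dd y}{|Q|},\qquad v=\frac{U^{-1}\f}{\gamma_Q\mu}.
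\]
Then $\nu$ is a probability measure, and $\frac12\le\av\mu_R\le\frac52$ for $R\in\mathcal T_Q$. In particular,
\begin{equation}\label{eq:change}
 \av{|U(x)U^{-1}\f|}_R\le\tfrac52\gamma_Q\,\E_R|U(x)v|,\qquad |R|\le2\nu(R)|Q|.
\end{equation}
Since $(|\f|/\gamma_Q)^r\le(2\mu)^{r-1}$, we have $\E_R|Av|^r\le2^r\av{\norm{AU^{-1}}^r}_R$. By \eqref{eq:RH} and $q\le r$, it follows that $\norm{Av}_R\le4\av{\norm{AU^{-1}}}_{p',R}$ for invertible $A$. The second stopping condition and \eqref{eq:J} now give
\begin{equation}\label{eq:moments}
 \norm{U(x)v}_R\le4\phi_R(x),\qquad\norm{J_Qv}_R\le\kappa:=C_1t^{1/p}\qquad(R\in\mathcal T_Q),
\end{equation}
with a constant $C_1\ge1$.

We next find $\mathcal P\subseteq\mathcal T_Q$ such that $\sum_{P\in\mathcal P}\nu(P)\lesssim\Lambda^p$ and, for $x\in R\in\mathcal T_Q$,
\begin{equation}\label{eq:three}
 \E_R|U(x)v|\lesssim\max_{P\in\mathcal P}\one_P(x)\phi_P(x)+\Lambda\phi_Q(x)+\Lambda\norm{U(x)J_Q^{-1}}.
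\end{equation}
There is one case for each term in \eqref{eq:Lambda}.

If $\Lambda=d^{1/(p+q)}$, apply Proposition~\ref{prop:ent}(a) to the function $\Phi v$ of Lemma~\ref{lem:span}, with $\lambda=\Lambda$. Then $\mathcal E=2d\Lambda^{-q}=2\Lambda^p$. We have $U(x)v=\widetilde A\Phi v$ with $\norm{\widetilde A}\le4\phi_Q(x)$, so \eqref{eq:ent} and \eqref{eq:moments} give \eqref{eq:three}.

If $\Lambda=\tau\ell^{1/(p+2)}$, apply Proposition~\ref{prop:ent}(b) to $J_Qv$, with $\lambda=\Lambda$ and $A=U(x)J_Q^{-1}$. This gives \eqref{eq:three}. Since $d\Lambda^{2-q}\kappa^{-2}\le d\tau^{-p-q}\ell$, the logarithm in $\mathcal E$ is at most $2\ell$. Thus $\mathcal E\lesssim\tau^{p+2}\Lambda^{-2}\ell=\Lambda^p$.

If $\Lambda=t^{1/p}$, take $\mathcal P=\{Q\}$ and use $\E_R|U(x)v|\le\kappa\norm{U(x)J_Q^{-1}}$.

Let $N_Q$ be a suitable multiple of the right-hand side of \eqref{eq:three}. By \eqref{eq:RH}, \eqref{eq:J} and \eqref{eq:change},
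\[
 \av{N_Q^{p_1}}_Q\lesssim t^{p_1/p}\Big(\sum_{P\in\mathcal P}\frac{|P|}{|Q|}+\Lambda^{p_1}\Big)\lesssim(\Lambda t^{1/p})^{p_1},
\]
where we used $p\le p_1\le2p$ and $\Lambda\ge1$. This proves \eqref{eq:local}.

\emph{Summation.}
We have $M^{\mathcal G}_{W,p}\f\le\max_{Q\in\mathcal S}\gamma_QN_Q\one_Q$. By \eqref{eq:packstrong},
\[
 \norm{M^{\mathcal G}_{W,p}\f}_{L^p}^p\le\Gamma^p\sum_{Q\in\mathcal S}\gamma_Q^p|Q|\lesssim\Lambda^pt^{p/(p-1)}\norm\f_{L^p}^p.
\]
For $\alpha>0$, Chebyshev's inequality and \eqref{eq:packweak} give
\begin{align*}
 |\{M^{\mathcal G}_{W,p}\f>\alpha\}|&\le\sum_{Q\in\mathcal S}|Q|\min\{1,(\Gamma\gamma_Q/\alpha)^{p_1}\}\\
 &=p_1\int_0^1u^{p_1-1}\sum_{\gamma_Q>u\alpha/\Gamma}|Q|\dd u
 \le\frac{2p_1}{p_1-p}\,\frac{\Gamma^p}{\alpha^p}\norm\f_{L^p}^p.
\end{align*}
As $p_1-p=p\delta/t$, the weak norm is $\lesssim\Lambda t^{2/p}$. It is also at most the strong norm.
\end{proof}

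\begin{proof}[Upper bounds in Theorem~\ref{thm:K}]
The bounds containing $\Lambda$ follow from $M^{\mathcal F}_{W,p}\le M_{W,p}$. For the remaining one we argue as in~\cite{CL}. H\"older's inequality gives $\av{|U(x)U^{-1}\f|}_Q\le\phi_Q(x)\av\f_{p,Q}$, and hence
\[
 \norm{M^{\mathcal F}_{W,p}\f}_{L^p}^p\le t\sum_{Q\in\mathcal F}\int_Q|\f|^p\le Kt\norm\f_{L^p}^p.\qedhere
\]
\end{proof}

\subsection{Sharp lower bounds}
\begin{proof}[Lower bounds in Theorems~\ref{thm:main} and~\ref{thm:K}]
\emph{Choice of the pattern.}
We show that $\C^{d-1}$ contains an $(m,\kappa)$-pattern with $m\ge\Lambda^p/18$ and $\kappa\le2t^{1/p}$. If $\Lambda^p<18$, the $(1,1)$-pattern will do. Otherwise put
\[
 \eta=(\Lambda/\tau)^{p+2},\qquad h=\lceil\eta/18\rceil,\qquad s=\lceil\Lambda^p/(18h)\rceil,\qquad m=sh.
\]
By \eqref{eq:Lambda}, $\eta\le\min\{\ell,\Lambda^p\}$. Hence $h\le\Lambda^p/9$ and $\Lambda^p/18\le m\le\Lambda^p/6$. Moreover,
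\[
 s\le\Lambda^p/\eta+1\le2\Lambda^p/\eta=2t^{2/p}\Lambda^{-2},
\]
so $\kappa=m^{1/p}\sqrt s\le2t^{1/p}$. To apply Lemma~\ref{lem:pat} with $D=d-1$, note that
\[
 1+2^{h+1}sm^{q/p}\le3\cdot2^hm^{1+q/p}\le2^{h-1}\Lambda^{p+q}.
\]
If $h=1$, this is at most $d$ by \eqref{eq:Lambda}. If $h\ge2$, then $18<\eta\le\ell$, and
\[
 2^{h-1}\Lambda^{p+q}\le2^{\eta/18}\eta\,\tau^{p+q}\le(e^\eta-e)\tau^{p+q}\le d.
\]

\emph{Passage to $\R^n$.}
Take $W,\f,\mathcal I_K$ from Proposition~\ref{prop:weight}. On $\R^n$ use the weight $W(x_1)$ and the function $\f(x_1)\one_{[0,1)^{n-1}}(x')$. Replace each $R\in\mathcal I_K$ by all dyadic cubes $R\times R'$ with $R'\subseteq[0,1)^{n-1}$. By Fubini's theorem, the characteristic, the overlap and all the norms are unchanged. This gives the lower bounds of Theorem~\ref{thm:K} for a weight with $[W]_{A_p}\le C_2t$, where $C_2=C_2(p)\ge1$.

\emph{The constraint on the characteristic.}
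If $t\ge C_2$, carry out the construction with $t/C_2$ in place of $t$, and observe that $\Lambda_p(d,t/C_2)\eqsim\Lambda_p(d,t)$. If $t<C_2$, all the asserted orders are comparable to one. They are attained by $W=\Id$, the single cube $[0,1)^n$, and its indicator times a unit vector. This proves Theorem~\ref{thm:K}. Taking $K$ large gives the lower bounds in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $t=[W]_{A_p}$ in Theorem~\ref{thm:main} and use $\Lambda\le t^{1/p}$. For fixed $t$ we have $\Lambda_p(d,t)=t^{1/p}$ once $d$ is large. The lower bounds in Theorem~\ref{thm:main} therefore give sharpness.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:aux}
\subsection{The dimension-free reduction}
We use the sharp reverse H\"older inequality of Hyt\"onen and P\'erez~\cite[Theorem~2.3]{HP} in the following form. If $1<a<\infty$ and $w$ is a scalar $A_a$ weight, then $\av w_{1+\epsilon,Q}\le2\av w_Q$ for all cubes $Q$ and $0<\epsilon\le c_{n,a}/[w]_{A_a}$.

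\begin{proof}[Proof of Lemma~\ref{lem:red}]
Suppose that a measurable function $\phi>0$ satisfies $\phi(x)\le\rho(x,y)\phi(y)$ for all $x,y$. Then $\av{\phi^p}_R\av{\phi^{-p'}}_R^{p-1}\le[W]_{A_p,R}$ for every cube $R$. Hence
\[
 [\phi^p]_{A_p}\le t,\qquad[\phi^{-p'}]_{A_{p'}}\le t^{1/(p-1)}.
\]
The functions $\phi_Q$, $\norm{UA}$ and $\norm{AU^{-1}}^{-1}$ have this property whenever $A$ is invertible. The reverse H\"older inequality gives \eqref{eq:RH}. It also shows that the first estimate in \eqref{eq:J} need only be proved with $p$ in place of $p_1$.

Let $k=\lceil p\rceil$. Choose $z_1,\dots,z_k$ independently and uniformly in $Q$, and put $J=(\sum_iU(z_i)^2)^{1/2}$. Then
\[
 \norm{U(x)J^{-1}}\le\min_i\rho(x,z_i)\le\prod_i\rho(x,z_i)^{1/k},\qquad
 \norm{JU(y)^{-1}}\le\sum_i\rho(z_i,y).
\]
Since $p/k\le1\le p'$, independence and Jensen's inequality give
\[
 \E\av{\norm{UJ^{-1}}^p}_Q\le\av{\phi_Q^p}_Q\le t,\qquad
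 \E\av{\norm{JU^{-1}}}_{p',Q}\le k\av{\phi_Q}_Q\le kt^{1/p}.
\]
By Markov's inequality, some choice of the points makes both quantities at most three times these bounds. Take the corresponding $J$ as $J_Q$.
\end{proof}

\subsection{The choice of coordinates}
\begin{proof}[Proof of Lemma~\ref{lem:span}]
We use the determinant exchange argument of~\cite{BMV}. Let $X$ be the smallest subspace that contains $v$ almost everywhere. We may assume $X\ne\{0\}$. Then $a\mapsto\norm{(v,a)}_Q$ is a norm on $X$. Choose $a_1,\dots,a_{2d}$ in its unit ball $\mathcal B$ so that $G=\sum_ia_ia_i^*$ has maximal determinant on $X$. Set $\Phi u=((u,a_i))_{i\le2d}$.

Since $\sum_i(G^{-1}a_i,a_i)=\dim X\le d$, some term of this sum is at most $1/2$. For that index, $G'=G-a_ia_i^*$ satisfies $\det G'\ge\frac12\det G>0$. If $a\in\mathcal B$, maximality gives
\[
 \det G'\cdot\big(1+(G'^{-1}a,a)\big)=\det(G'+aa^*)\le\det G.
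\]
Thus $(G^{-1}a,a)\le(G'^{-1}a,a)\le1$. By Cauchy--Schwarz, $|(u,a)|^2\le(Gu,u)=|\Phi u|^2$ for $u\in X$.

For a unit vector $e$, the projection of $A^*e$ onto $X$ lies in $\norm{Av}_Q\mathcal B$. Taking the supremum over $e$ gives $|Au|\le\norm{Av}_Q|\Phi u|$ on $X$. Define $\widetilde A\Phi u=Au$ for $u\in X$, and $\widetilde A=0$ on $(\Phi X)^\perp$.
\end{proof}

\subsection{Stopping by entropy}
A \emph{state} is a positive operator of trace one on a Hilbert space. All the states below have finite rank. Their entropy and relative entropy are
\[
 S(\sigma)=-\tr\sigma\log\sigma,\qquad S(\sigma\|\sigma')=\tr\sigma(\log\sigma-\log\sigma')\ge0.
\]
We use the following standard facts; see~\cite{OP}, and~\cite{Lin} for monotonicity.
\begin{enumerate}[label=(E\arabic*)]
\item If $\bar\sigma=\sum_ip_i\sigma_i$ is a convex combination, then $S(\bar\sigma)-\sum_ip_iS(\sigma_i)=\sum_ip_iS(\sigma_i\|\bar\sigma)$. In particular, $S$ is concave.
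\item The entropy of a state on a tensor product is at most the sum of the entropies of its marginals. Equality holds for product states.
\item If $(\sigma_i)$ are the diagonal entries of $\sigma$ in an orthonormal basis and $(p_i)$ is a probability distribution, then $S(\sigma)\le-\sum_i\sigma_i\log p_i$.
\item Relative entropy does not increase under completely positive trace-preserving maps. Apply this to a measurement $\{T,\Id-T\}$, where $0\le T\le\Id$. Since classical relative entropy dominates the squared Hellinger distance, $(\sqrt{\tr T\sigma}-\sqrt{\tr T\sigma'})^2\le S(\sigma\|\sigma')$. Hence
\begin{equation}\label{eq:hell}
 \tr T\sigma\le2\tr T\sigma'+2S(\sigma\|\sigma').
\end{equation}
\end{enumerate}

Our states act on the symmetric Fock space $\bigoplus_{l\ge0}\mathrm{Sym}^l\C^D$; see~\cite[Chapter~II]{Par}. For $u\in\C^D$, let $\pi(u)$ be the orthogonal projection onto the unit vector $e^{-|u|^2/2}\bigoplus_lu^{\otimes l}/\sqrt{l!}$.
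\begin{enumerate}[label=(F\arabic*)]
\item There are unitary Weyl operators $Z_u$ with $Z_u\pi(u')Z_u^*=\pi(u+u')$.
\item In the monomial basis, indexed by $(m_1,\dots,m_D)\in\{0,1,\dots\}^D$, the diagonal of $\pi(u)$ is the law of independent Poisson variables $m_i$ with means $|u_i|^2$.
\item If $\norm A\le1$, the operator $T_A=\Id-\bigoplus_l(\Id-A^*A)^{\otimes l}$ satisfies $0\le T_A\le\Id$ and $\tr T_A\pi(u)=1-e^{-|Au|^2}$.
\end{enumerate}
The last two facts follow directly from the definition of $\pi(u)$.

\begin{proof}[Proof of Proposition~\ref{prop:ent}]
Choose a simple function $v'$ with $|v'_i|\le|v_i|$ for all $i$ and $\norm{v-v'}_R\le1$ for all $R\in\mathcal T$. Replacing $v$ by $v'$ preserves the hypotheses. It changes each average in \eqref{eq:ent} by at most $\norm A$. We may therefore assume that $v$ takes finitely many values.

\emph{The states.}
Fix an integer $j\ge0$, and put $\theta=2^j\lambda$ and $L=\lceil\theta^q\rceil\le2\theta^q$. Let $v^j=v$ in case (a), and $v^j=v\one_{\{|v|\le2^j\kappa\}}$ in case (b). In both cases,
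\begin{equation}\label{eq:trunc}
 \E_R\one_{\{v^j\ne v\}}\le2^{-jq}\qquad(R\in\mathcal T).
\end{equation}
Let $\varepsilon$ be a random sign. Let $X_1,X_2,\dots$ be independent copies of $\varepsilon v^j(y)$, where $y$ has law $\nu$ and is independent of $\varepsilon$. Put $\xi_l=X_1+\dots+X_l$. Since $q\le2$, averaging over the signs gives
\begin{equation}\label{eq:noise}
 \E|A\xi_L|\le\big(L\,\E|AX_1|^q\big)^{1/q}\le2\theta\norm{Av}_Q
\end{equation}
for every matrix $A$. Define
\[
 \zeta_l=\E\,\pi(\xi_l/\theta),\qquad \sigma_y=\E\,\pi\big((\varepsilon v^j(y)+\xi_L)/\theta\big)\quad(y\in Q),
\]
where the last expectation is over independent $\varepsilon$ and $\xi_L$, with $y$ fixed. For a set $G\subseteq Q$ of positive measure, put
\[
 \Sigma_j(G)=\E_G\,\sigma_y^{\otimes(j+1)},\qquad
 \chi_j(G)=S(\Sigma_j(G))-\E_G\,S\big(\sigma_y^{\otimes(j+1)}\big)\ge0.
\]

\emph{The total entropy.}
We claim that
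\begin{equation}\label{eq:total}
 \chi_j(Q)\lesssim(j+1)2^{-jq}\mathcal E.
\end{equation}
We have $\E_Q\sigma_y=\zeta_{L+1}$. By (F1), $\sigma_y$ is an average of unitary conjugates of $\zeta_L$, so $S(\sigma_y)\ge S(\zeta_L)$. Hence (E2) gives
\[
 \chi_j(Q)\le(j+1)\big(S(\zeta_{L+1})-S(\zeta_L)\big).
\]
Write $Z=Z_{X_1/\theta}$. By (E1) and (F1),
\[
 S(\zeta_{l+1})-S(\zeta_l)=\E\,S(Z\zeta_lZ^*\,\|\,\zeta_{l+1}).
\]
The map $\sigma\mapsto\E\,Z\sigma Z^*$ sends $Z_u\zeta_lZ_u^*$ to $Z_u\zeta_{l+1}Z_u^*$ for every $u$ and $l$. By (E4), the increments $S(\zeta_{l+1})-S(\zeta_l)$ are therefore nonincreasing in $l$. Since $S(\zeta_0)=0$, we obtain
\begin{equation}\label{eq:KV}
 \chi_j(Q)\le(j+1)\frac{S(\zeta_L)}L\le(j+1)2^{-jq}\lambda^{-q}S(\zeta_L).
\end{equation}

In case (a), use (E3) and (F2) with the distribution $\prod_i[(m_i+1)(m_i+2)]^{-1}$. Jensen's inequality, the bound $\log(2+x^2)\le1+2x$ for $x\ge0$, and \eqref{eq:noise} for the coordinate functionals give
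\[
 S(\zeta_L)\le2\sum_{i=1}^D\E\log\big(2+|(\xi_L)_i|^2/\theta^2\big)\le10D.
\]
In case (b), put $w=\kappa^2\lambda^{q-2}$. Since $\E_Q|v^j|^2\le2^{j(2-q)}\kappa^2$,
\[
 \E|\xi_L/\theta|^2=L\theta^{-2}\E_Q|v^j|^2\le2w.
\]
Use (E3) and (F2) with the distribution $\prod_iu^{m_i}(1+u)^{-m_i-1}$, where $u=w/D$. This gives
\[
 S(\zeta_L)\le D\log(1+u)+2w\log(1+1/u)\le3w\log(e+D/w).
\]
In both cases $\lambda^{-q}S(\zeta_L)\le10\mathcal E$, so \eqref{eq:total} follows from \eqref{eq:KV}.

\emph{The stopping cubes.}
Let $\alpha=(1+q)/2\in(1,q)$, and define
\[
 \chi(G)=\sum_{j\ge0}2^{j\alpha}\chi_j(G),\qquad
 \Delta(R,P)=\sum_{j\ge0}2^{j\alpha}S\big(\Sigma_j(R)\,\|\,\Sigma_j(P)\big).
\]
By \eqref{eq:total}, $\chi(Q)\lesssim\mathcal E$. Start the family $\mathcal P$ with $Q$. For each $P\in\mathcal P$, add as its children the maximal $R\in\mathcal T$, $R\subsetneq P$, with $\Delta(R,P)>1$. Apply (E1) to the partition of $P$ into its children and the remaining set, and discard the nonnegative contribution of the latter. This gives
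\[
 \nu(P)\chi(P)\ge\sum_{R\text{ child of }P}\nu(R)\big(\chi(R)+\Delta(R,P)\big)
 \ge\sum_{R\text{ child of }P}\nu(R)\big(\chi(R)+1\big).
\]
Iteration yields $\sum_{P\in\mathcal P}\nu(P)\le1+\chi(Q)\lesssim1+\mathcal E$.

\emph{Comparison of the averages.}
Let $R\in\mathcal T$, and let $P$ be the smallest cube of $\mathcal P$ containing it. Then $\Delta(R,P)\le1$. By homogeneity it suffices to prove $\E_R|Av|\lesssim\lambda$ under the assumptions
\[
 \norm A\le1,\qquad\norm{Av}_Q\le1,\qquad\norm{Av}_P\le\lambda.
\]
Fix $j$ again, and put $k=j+1$ and $T=T_{A/12}$. By (F3),
\[
 \vartheta(y):=\tr T\sigma_y=\E\Big[1-\exp\Big(-\frac{|A(\varepsilon v^j(y)+\xi_L)|^2}{(12\theta)^2}\Big)\Big].
\]
If $|Av^j(y)|\le\theta$, then $\vartheta(y)\le1/4$, by \eqref{eq:noise} and $1-e^{-x^2}\le x$. Since $|Av^j|\le|Av|$, Chebyshev's inequality gives
\[
 \E_P\vartheta^k\le2^{-jq}+4^{-k}\le2\cdot2^{-jq}.
\]
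If $|Av^j(y)|>48k\theta$, then \eqref{eq:noise} gives
\[
 1-\vartheta(y)\le\mathbb P(|A\xi_L|>24k\theta)+e^{-4k^2}\le\frac1{12k}+e^{-4k^2}\le\frac1{2k},
\]
and so $\vartheta(y)^k\ge1/2$. Now $\tr T^{\otimes k}\Sigma_j(G)=\E_G\vartheta^k$. Applying \eqref{eq:hell} to $T^{\otimes k}$ and using $\Delta(R,P)\le1$, we get
\[
 \E_R\vartheta^k\le4\cdot2^{-jq}+2\cdot2^{-j\alpha}.
\]
Together with \eqref{eq:trunc}, this proves
\[
 \E_R\one_{\{|Av|>48(j+1)2^j\lambda\}}\le13\cdot2^{-j\alpha}\qquad(j\ge0).
\]
As $\alpha>1$, summation over $j$ gives $\E_R|Av|\lesssim\lambda$.
\end{proof}

\subsection{Construction of the patterns}
\begin{proof}[Proof of Lemma~\ref{lem:pat}]
Put $\lambda=m^{1/p}$ and $\kappa=\lambda\sqrt s$. Let $d_0$ be the power of two in $(\lambda^q,2\lambda^q]$, so $d_0\ge2$. If $p'\le2$, let $\Omega$ be the standard basis of $\C^{d_0}$. If $p'>2$, let $\Omega=d_0^{-1/2}\{-1,1\}^{d_0}$. By counting in the first case and Khintchine's inequality in the second,
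\begin{equation}\label{eq:Omega}
 \Av_{\omega'\in\Omega}|(\omega,\omega')|^{p'}\lesssim\lambda^{-p'}\qquad(\omega\in\Omega).
\end{equation}
Encode $\Omega$ by binary strings of length $\log_2\#\Omega$, in such a way that $0\cdots0$ and $1\cdots1$ encode orthogonal vectors.

\emph{The cells.}
The binary address of a cell consists of $s$ blocks followed by a position. Block $i$ contains the code of a vector $\omega_i\in\Omega$ and then a string $\epsilon_i\in\{0,1\}^h$. The position is an integer in $[0,m')$, where $m'$ is the power of two in $[3m,6m)$. The $m'$ consecutive cells with the same blocks form a \emph{group}. Label the positions $m,\dots,2m-1$ by the $m$ pairs $(i,k)$ with $1\le i\le s$ and $1\le k\le h$. The other positions have no label.

The space $\C^s\otimes\C^{d_0}\otimes\ell^2(\{0,1\}^h)$ has dimension at most $D$, and we regard it as a subspace of $\C^D$. Set
\[
 \beta_c=s^{-1/2}\sum_{i=1}^se_i\otimes\omega_i\otimes e_{\epsilon_i}.
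\]
If $c$ has no label, set $\Pi_c=0$. If $c$ has label $(i,k)$, let $\Pi_c$ project onto the span of the vectors $e_i\otimes\omega_i\otimes e_\epsilon$ for which $\epsilon$ first differs from $\epsilon_i$ in place $k$. Denoting the data of $c'$ by primes, we then have
\begin{equation}\label{eq:F}
 F(c,c')=\lambda\,|(\omega_i,\omega_i')|\,\one_{\{\epsilon'_i\text{ first differs from }\epsilon_i\text{ in place }k\}}.
\end{equation}

Property (P1) follows from \eqref{eq:Omega}. For (P3), let the classes be the cells with a given label $(i,k)$. Let $R$ be determined by all digits of $c$ that precede the $k$th digit of $\epsilon_i$. Then $F(c,c')=\lambda$ for half of the cells $c'\subseteq R$.

\emph{Property \textup{(P2)}.}
A run of at most $m$ cells that contains a labelled cell lies within one group. Hence $F$ vanishes on every run of at most $m$ cells. A longer run is covered by one dyadic interval, or by two adjacent ones of equal length, each being a union of groups and at most six times as long as the run. It is therefore enough to prove
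\begin{equation}\label{eq:pair}
 \Av_{c\subseteq I}\Big(\Av_{c'\subseteq I'}F(c,c')^{p'}\Big)^{p/p'}\lesssim1
\end{equation}
when $I,I'$ are equal or adjacent intervals of this kind.

Each of $I,I'$ fixes an initial string of digits. If $I\ne I'$, the two strings have a common beginning, followed by $01\cdots1$ in one and $10\cdots0$ in the other. Call a block \emph{exceptional} if it is only partly fixed, or if it contains the first digit where the strings differ. At most two blocks are exceptional.

Suppose that block $i$ is not exceptional. If it is fixed, then either it is the same in $I$ and $I'$, or $\omega_i\perp\omega_i'$. In both cases \eqref{eq:F} vanishes. If it is free, the inner average in \eqref{eq:pair} is $\lesssim1$ by \eqref{eq:Omega}. The labels from all these blocks thus contribute $\lesssim1$.

Suppose that block $i$ is exceptional, and fix the group of $c$. Let $\varpi_k$ be the proportion of $c'\subseteq I'$ for which $\epsilon_i'$ first differs from $\epsilon_i$ in place $k$. If $I'$ fixes $k_0$ digits of $\epsilon_i'$, then at most one $\varpi_k$ with $k\le k_0$ is nonzero, and $\varpi_k\le2^{k_0-k}$ for $k>k_0$. Each label occupies a fraction at most $1/m$ of the group. The contribution of this block is at most
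\[
 m^{-1}\lambda^p\sum_k\varpi_k^{p/p'}\lesssim1.
\]
This proves \eqref{eq:pair}.
\end{proof}

\subsection{The weight and its characteristic}
\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Put $N=\lceil t^{1/(p-1)}\rceil$ and $N_0=\min\{N,\lceil t\rceil\}$.

\emph{The intervals.}
The only interval of stage $0$ is $[0,1)$. Divide each interval of stage $j<N$ into cells by the affine copy of $\mathcal C$, and divide each cell into eight equal pieces. The second piece is a \emph{target}, and the sixth is an interval of stage $j+1$. Let $E$ be the union of the intervals of stage $N$, so $|E|=8^{-N}$.

The \emph{depth} of $x\in[0,1)$ is the largest $j$ such that $x$ lies in an interval of stage $j$. Such a point determines cells $c_0,\dots,c_{j-1}\in\mathcal C$, and also $c_j$ if $j<N$. On the set of points of depth $j$, these cells are independent and uniformly distributed with respect to normalized Lebesgue measure.

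\emph{Active targets.}
For $c,\tilde c\in\mathcal C$, let
\[
 \Theta(c,\tilde c)=\max_{\text{runs }\mathcal H\ni c}\ \Av_{c'\in\mathcal H}F(\tilde c,c')^{p'}.
\]
A target with cells $c_0,\dots,c_j$ is \emph{active} if
\begin{equation}\label{eq:active}
 \Theta(c_i,c_j)\le4C_02^{j-i}\qquad(0\le i<j).
\end{equation}
Fix $c_j$. The discrete maximal operator has weak type $(1,1)$ with constant $2$. By (P1), the $i$th condition in \eqref{eq:active} fails for a proportion at most $2^{i-j-1}$ of the cells $c_i$. Thus at least half of the choices of $c_0,\dots,c_{j-1}$ give an active target. Put $\Pi(x)=\Pi_{c_j}$ on active targets and $\Pi(x)=0$ elsewhere.

\emph{The peaks.}
Identify a target of depth $j$ affinely with $[-1,1]$. With $a=8^{\max\{N_0-j,0\}}$, set
\[
 \psi(z)=\begin{cases}a,&|z|\le1/a,\\ \max\{1,1/(t|z|)\},&1/a<|z|\le1.\end{cases}
\]
Off the targets put $\psi=1$. The profile is nonincreasing in $|z|$, and its integral is at most $4+2t^{-1}\log a\lesssim1$. Consequently, for an interval $I\subseteq[-1,1]$ and $z\in\overline I$,
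\begin{equation}\label{eq:peak}
 \av\psi_I\lesssim\min\{a,1/|z|\}\le t\psi(z).
\end{equation}
Indeed, the bound by $1/|z|$ follows from the integral estimate if $|I|\ge|z|/2$, and from monotonicity otherwise. In particular, $\av\psi_I\lesssim1$ when $I$ reaches an endpoint of the target.

\emph{The matrices.}
Write $\C^d=\C\oplus\C^{d-1}$. Put $b=t^{1/(p-1)}$ on $E$ and $b=1$ elsewhere. At a point $x$ of depth $j$, set
\[
 B(x)=\sum_{i<j}2^{-i}\beta_{c_i},\qquad A(x)=\Id+(\kappa-1)\Pi(x),
\]
\[
 V(x)=8^{-j/p'}\begin{pmatrix}1&0\\-2^jB(x)&2^j\Id\end{pmatrix},\qquad
 Y(x)=\psi(x)^{1/p}\begin{pmatrix}b(x)^{-1/p'}&0\\0&A(x)\end{pmatrix}V(x).
\]
Outside $[0,1)$, let $Y=V=\Id$. Define $W=(Y^*Y)^{p/2}$, which is bounded and has bounded inverse. By polar decomposition, $Y=OW^{1/p}$ with $O$ unitary. Hence $\rho(x,y)=\norm{Y(x)Y(y)^{-1}}$. If $x$ and $y$ have depths $j$ and $j'$, then
\begin{equation}\label{eq:V}
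 V(x)V(y)^{-1}=8^{(j'-j)/p'}\begin{pmatrix}1&0\\2^j(B(y)-B(x))&2^{j-j'}\Id\end{pmatrix}.
\end{equation}
We have $|B|\le2$, $\psi\ge1$, $b\ge1$, $\norm A\le\kappa$ and $\norm{A^{-1}}\le1$. Therefore
\begin{equation}\label{eq:rho}
 \rho(x,y)\lesssim\psi(x)^{1/p}8^{(j'-j)/p'}2^j\Big[b(y)^{1/p'}\big(1+\kappa|\Pi(x)(B(y)-B(x))|\big)+2^{-j'}\kappa\Big].
\end{equation}

\emph{Reduction of the characteristic estimate.}
For an interval $L$ of positive stage, let $\widetilde L$ be the union of $L$ and its two neighbouring pieces. For $L=[0,1)$, let $\widetilde L=\R$. Given a bounded interval $H$, choose $L$ of the largest possible stage $i$ such that $H\subseteq\widetilde L$.

Let $V_L$ be the value of $V$ at the points of depth $i$ in $L$. By \eqref{eq:V}, on $\widetilde L\setminus L$ we have $Y=GV_L$, where $\norm G$ and $\norm{G^{-1}}$ are bounded by an absolute constant. At the cost of a constant, we may treat the points of $\widetilde L\setminus L$ as points of depth $i$ with $Y=V_L$.

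For $x,y\in L$, the first $i$ terms of $B$ cancel in \eqref{eq:V}. We may thus renumber the stages so that $L$ has stage $0$. Then \eqref{eq:V} and \eqref{eq:rho} remain valid, at most $N$ stages remain, and active targets still satisfy \eqref{eq:active}. We now show that $[W]_{A_p,H}\lesssim t$.

\emph{Intervals that do not meet the next stage.}
If $L\subseteq E$, then $\rho\lesssim t^{1/p}$ on $H\times H$. Otherwise, suppose that $H$ meets no interval of the next stage. If $H$ lies in one target, then $\rho(x,y)^p=\psi(x)/\psi(y)$, and \eqref{eq:peak} gives $[W]_{A_p,H}\lesssim t$. If it does not, then $\av\psi_H\lesssim1$ and $\rho(x,y)\lesssim\kappa\psi(x)^{1/p}$. So $[W]_{A_p,H}\lesssim\kappa^p\lesssim t$.

\emph{Intervals that meet the next stage.}
Now $H$ meets an interval $L'\subset L$ of the next stage, but is not contained in $\widetilde{L'}$. Hence $|H|\ge|L'|$. Adding to $H$ all the cells of $L$ that it meets increases its length by a factor at most $17$. We may therefore assume that $H\cap L$ is the union of a run $\mathcal H$.

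The points of $H$ of depth $j'$ have measure at most $8^{-j'}|H|$. Writing $j'=j'(y)$, we obtain
\[
 \av{8^{j'}b}_H\le N+t^{1/(p-1)}\lesssim t^{p'/p},\qquad
 \av{8^{j'}2^{-j'p'}\kappa^{p'}}_H\lesssim t^{p'/p}.
\]
Among the points $y\in H$ of a given depth $j'\ge1$, the cell $c_0(y)$ is uniform in $\mathcal H$, and the later cells are uniform in $\mathcal C$. Put
\[
 \Psi(x)=\Big(\Av_{c'\in\mathcal H}\big(\kappa|\Pi(x)\beta_{c'}|\big)^{p'}\Big)^{1/p'}.
\]
By Minkowski's inequality and (P1), the normalized $L^{p'}$ norm of $\kappa|\Pi(x)B(\cdot)|$ over those points is $\lesssim1+\Psi(x)$. For $x\in H$ of depth $j$, \eqref{eq:rho} now gives
\begin{equation}\label{eq:phiH}
 \phi_H(x)\lesssim t^{1/p}\psi(x)^{1/p}8^{-j/p'}2^j\big[1+\kappa|\Pi(x)B(x)|+\Psi(x)\big].
\end{equation}

If $j=0$, then $B(x)=0$, and $\Pi(x)$ is either $0$ or $\Pi_{c_0(x)}$. The integral of $\psi$ over the points of depth $0$ in a cell is bounded by a constant times the length of the cell. By (P2), the points of depth $0$ contribute $\lesssim t|H|$ to $\int_H\phi_H^p$.

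If $j\ge1$ and $\Pi(x)\ne0$, then $x$ lies in an active target and $c_0(x)\in\mathcal H$. By \eqref{eq:active},
\[
 \Psi(x)\le\Theta(c_0,c_j)^{1/p'}\lesssim2^j,\qquad
 \kappa|\Pi(x)B(x)|\le\sum_{i<j}2^{-i}\Theta(c_i,c_j)^{1/p'}\lesssim2^j.
\]
So the bracket in \eqref{eq:phiH} is $\lesssim2^j$, as it also is when $\Pi(x)=0$. The integral of $\psi$ over the points of depth $j$ in $H$ is $\lesssim8^{-j}|H|$. Since $1+p/p'=p$, these points contribute
\[
 \lesssim t\,8^{-jp}4^{jp}|H|=t\,2^{-jp}|H|.
\]
Summing over $j$ proves $[W]_{A_p}\lesssim t$.

\emph{The test function.}
Return to the original numbering of the stages. Let $e_0=(1,0)\in\C\oplus\C^{d-1}$ and $\f=\one_EO^*e_0$. Then $|\f|=\one_E$ and $W^{-1/p}\f=\one_EY^{-1}e_0$.

For $0\le j<N$ and $1\le k\le m$, let $T_{j,k}$ be the union of the active targets of depth $j$ with $c_j\in\mathcal C_k$. These sets are pairwise disjoint, and $|T_{j,k}|\ge8^{-j}/(96m)$. Let $\mathcal R_{j,k}$ consist of the dyadic subintervals of relative length $2^{-g_k}$ of the intervals of stage $j$. The members of $\mathcal R_{j,k}$ are pairwise disjoint.

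Let $x\in T_{j,k}$ and $x\in R\in\mathcal R_{j,k}$. Then $|E\cap R|=8^{j-N}|R|$. For $y\in E\cap R$, \eqref{eq:V} gives
\[
 Y(x)Y(y)^{-1}e_0=\big(t\psi(x)\big)^{1/p}8^{(N-j)/p'}\Big(1,\ A(x)\sum_{i=j}^{N-1}2^{j-i}\beta_{c_i(y)}\Big).
\]
We have $|A(x)u|\ge\kappa|\Pi(x)u|$. Use (P3) for the term $i=j$ and (P1) for the later terms. The mean length of the vector in parentheses, over $y\in E\cap R$, is then at least
\[
 \max\big\{1,\ (m^{1/p}-1)/2-C_0^{1/p'}\big\}\gtrsim m^{1/p}.
\]
It follows that
\begin{equation}\label{eq:lower}
 \big(M^{\mathcal R_{j,k}}_{W,p}\f(x)\big)^p\gtrsim mt\,\psi(x)\,8^{j-N}\qquad(x\in T_{j,k}).
\end{equation}

\emph{The two norms.}
Order the pairs $(j,k)$ lexicographically. Let $\mathcal I_K$ be the union of the first $\min\{K,mN\}$ families $\mathcal R_{j,k}$. Its overlap is at most $K$. By \eqref{eq:lower} and $\psi\ge1$, each selected pair contributes $\gtrsim t8^{-N}$ to the $p$th power of the strong norm. Hence
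\[
 \norm{M^{\mathcal I_K}_{W,p}\f}_{L^p}^p\gtrsim t\min\{K,mN\}\,8^{-N}.
\]
If $j<N_0$, then $\psi=8^{N_0-j}$ on a subset of $T_{j,k}$ of measure $\gtrsim8^{-N_0}/m$. On this subset the right-hand side of \eqref{eq:lower} equals $mt\,8^{N_0-N}$, which depends on neither $j$ nor $k$. There are $\min\{K,mN_0\}$ selected pairs with $j<N_0$, so
\[
 \norm{M^{\mathcal I_K}_{W,p}\f}_{L^{p,\infty}}^p\gtrsim t\min\{K,mN_0\}\,8^{-N}.
\]
Since $\norm\f_{L^p}^p=8^{-N}$, both estimates of the proposition follow.
\end{proof}

\end{document}
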